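# Counting vertices and ends of small degree in minimally and critically connected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stein proved that every vertex-minimally $k$-connected, edge-minimally $k$-edge-connected or vertex-minimally $k$-edge-connected graph has two vertices or ends of small degree. We strengthen all three statements. For $k\ne1,3$, an infinite edge-minimally $k$-edge-connected graph $G$ has $|G|$ vertices of degree $k$ or at least $\max\{|G|,2^{\aleph_0}\}$ ends of edge-degree $k$. Together with a counterexample, this settles all three parts of a question of Stein. We also determine the exceptions for $k=1,3$, and extend Mader's density theorem to infinite graphs with the optimal constant. In the two vertex-minimal cases we replace "two" by $|G|$ for uncountable graphs, and prove lower bounds linear in the path-width for all graphs.

## 1. Introduction

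Graphs are simple and may be infinite. Throughout, $k\geq1$ is an integer and $G=(V,E)$ has $|G|\ge k+2$ vertices. The *vertex-degree* (*edge-degree*) of an end is the supremum of the sizes of the sets of disjoint (edge-disjoint) rays in it. We consider three types of graphs, labelled as in Stein's paper [14].

| Type | Hypothesis | Small vertices | Small ends |
|---|---|---|---|
| (b) | $G$ is $k$-connected, no $G-v$ is | degree $\le \frac32k-1$ | vertex-degree $\le k$ |
| (c) | $G$ is $k$-edge-connected, no $G-e$ is | degree $k$ | edge-degree exactly $k$ |
| (d) | $G$ is $k$-edge-connected, no $G-v$ is | degree $k$ | vertex-degree $\le k$ |

Let $S_V$ be the set of small vertices and $s_V=|S_V|$. Let $s_\Omega$ be the number of small ends, and put $s=s_V+s_\Omega$. In type (c), Stein counts all ends of edge-degree at most $k$, so our lower bounds also hold for her count.

### Previous results

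For finite graphs, $s\ge 2$ is due to Hamidoune [5] in type (b), following [3, 8], and to Mader [12] in type (d). See [7] for a survey. For type (c), put
$$\gamma_k=\inf\{s_V(H)/|H| : H\text{ finite of type (c)}\}.$$
Mader [9, 11] proved that $\gamma_k>0$ for $k\ne1,3$. Sharper estimates appear in [1, 2, 13].

For infinite graphs, the best result I know is the main theorem of [14]: **$s\ge2$ in each of the three types.** By contrast, an infinite edge-minimally $k$-connected graph with $k\ge2$ has $|G|$ vertices of degree $k$ (Mader [10]).

Stein [14, Question 5] asked whether, for $k\neq1,3$, every infinite graph of type (c) has infinitely many small vertices or ends. She also asked whether it has $|G|$ of them, or even $|V\cup\Omega(G)|$, where $\Omega(G)$ is the set of ends. I know of no earlier answer.

### New results

The three answers are yes, yes and no.

**Theorem 1.**

1. If $k\ne1,3$ and $G$ is infinite of type (c), then $s_V=|G|$ or $s_\Omega\ge\max\{|G|,2^{\aleph_0}\}$.
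2. If $k\in\{1,3\}$ and $G$ is infinite of type (c), then $s\ge|G|$, with exactly the following exceptions: $G$ is locally finite, and deleting some finite vertex set leaves finitely many components, each a ray (if $k=1$) or the square of a ray (if $k=3$).
3. For every $k\ge2$ there is a locally finite graph of type (c) with $2^{\aleph_0}$ ends, all of infinite vertex-degree. It has $s=\aleph_0<|V\cup\Omega(G)|$.

Mader's positive proportion also survives, with no loss in the constant. Write $d(X)$ for the number of edges leaving $X\subseteq V$.

**Theorem 2.** Let $k\ge2$ and let $G$ be of type (c). Every finite $X\subseteq V$ with $d(X)$ finite satisfies
$$|X\cap S_V|\ \ge\ \gamma_k|X|-5k^2d(X).$$

Thus the vertices of degree $k$ have lower density at least $\gamma_k$ along any sequence of finite sets with $d(X_n)/|X_n|\to0$.

**Theorem 3.** If $G$ is uncountable and of type (b), (c) or (d), then $s\ge|G|$.

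In types (b) and (d) there are countably infinite graphs with $s=2$ [14]. We show that $s$ can be small only if the graph is narrow. Let $\operatorname{pw}(G)$ be the supremum of the path-widths of the finite subgraphs of $G$.

**Theorem 4.** Let $G$ be finite or infinite, with $s$ finite.

1. In type (b), $\operatorname{pw}(G)+1\le k\,(2s_V+\max\{s_\Omega,1\})$.
2. In type (d), $\operatorname{pw}(G)+1\le ks$.

Theorem 4 appears to be new even for finite graphs. Both bounds are attained for every $k$ and every $s\ge2$, and the factor 2 is asymptotically optimal as $k\to\infty$. Section 7 gives these and the other sharpness examples.

Sections 2 and 3 build on earlier ideas. Lemmas 7 and 8 adapt Mader's atom argument [8], and Lemmas 9 and 10 follow [12, 14]. The use of finite path systems and nested regions to find ends comes from [14]. All proofs are included, and assume only Menger's theorem and König's lemma.

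## 2. Sides and uncrossing

For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. Put $N[X]=X\cup N(X)$ and $X+v=X\cup\{v\}$. Let $\delta(X)$ be the set of edges leaving $X$. Let $d_J(X)$ count the edges leaving $X$ in $G-J$, and write $d_v=d_{\{v\}}$. Edge-connectivity is denoted by $\lambda$. Each of the functions $d$, $d_J$ and $|N(\cdot)|$ is submodular:
$$f(X\cap Y)+f(X\cup Y)\le f(X)+f(Y).$$

A *point* is a vertex or an end. A set $X\subseteq V$ *contains* an end if every ray of that end has a tail in $X$. When $N(X)$ is finite, it suffices that one ray does. Two sets containing a common point share a vertex.

For every two vertices $a,b$, fix $k$ paths from $a$ to $b$. They are internally disjoint in type (b), and edge-disjoint in types (c) and (d). For $Z\subseteq V$, let $Z^*$ consist of $Z$ and all vertices on the fixed paths between vertices of $Z$. If $Z$ is finite, so is $Z^*$. Otherwise $|Z^*|=|Z|$.

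A *$v$-side* is a set $C$ as follows, where both $C$ and its *opposite* $\bar C$ must be nonempty.

- **Type (b):** $|N(C)|=k$, $v\in N(C)$, and $\bar C=V\setminus N[C]$. We call $C$ a *fragment*.
- **Type (c):** $d(C)=k$, $v$ is incident with an edge of $\delta(C)$, and $\bar C=V\setminus C$. We call $C$ *tight*.
- **Type (d):** $v\notin C$, $d_v(C)=\lambda(G-v)<k$, and $\bar C=V\setminus(C+v)$.

**Lemma 5.**

1. Every vertex $v$ has a $v$-side. If $C$ is one, then $v\in N[C]$ and $|N(C)|\le k$. Moreover, $\bar C$ and all components of $G[C]$ are $v$-sides, and every end is contained in exactly one of $C,\bar C$.
2. If $C$ is a $v$-side, $a\in C$ and $b\in\bar C$, then $v\in\{a,b\}^*$.
3. If $v\notin Z^*$, then some connected $v$-side misses $Z$.
4. If $N(X)$ is finite, then all but finitely many $v\in X$ have a connected $v$-side contained in $X$.

*Proof.* Part 1 follows from the definitions and the minimality of the separators and cuts involved. In particular, tight sets are connected, and in type (d) we have $v\in N(C)$ because $d(C)\ge k>d_v(C)$.

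For 2, the fixed $a$–$b$ paths use every vertex of $N(C)$ in type (b), and every edge of $\delta(C)$ in type (c). In type (d), at most $k-1$ of them avoid $v$.

For 3, take any $v$-side $C$. By 2, one of $C,\bar C$ misses $Z$. Take a component of that set.

For 4, let $v\in X\setminus N(X)^*$ and apply 3 with $Z=N(X)$ to obtain $C$. The connected set $C+v$ meets $X$ and misses $N(X)$, so it lies in $X$. ∎

### Type (c)

**Lemma 6.** Let $A,B,C$ be tight.

1. If $A\cap B\ne\emptyset$ and $A\cup B\ne V$, then $A\cap B$ and $A\cup B$ are tight.
2. If $A\setminus B$ and $B\setminus A$ are nonempty, then both are tight.
3. Every edge of $G[C]$ lies in $\delta(C')$ for some tight $C'\subsetneq C$. Hence a minimal tight set is a single small vertex.
4. Each vertex lies in only finitely many tight subsets of $C$.

*Proof.* Part 1 follows from submodularity, and 2 is 1 applied to $A$ and $V\setminus B$.

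For 3, let the edge lie in $\delta(D)$ with $D$ tight. Replacing $D$ by its complement if necessary, assume $D\cup C\ne V$. Take $C'=D\cap C$. The second assertion follows because tight sets are connected.

For 4, fix $a\in C$ and $b\notin C$. A tight set $D$ with $a\in D\subseteq C$ is the component of $G-\delta(D)$ containing $a$. All edges of $\delta(D)$ lie on the fixed $a$–$b$ paths, so there are finitely many choices. ∎

### Type (b)

Every nonempty subset of a fragment has at least $k$ neighbours. Call a fragment *tiny* if it has at most $k/2$ vertices, and let $Z_0$ be the union of all tiny fragments. Then $Z_0\subseteq S_V$.

**Lemma 7.** Let $F,A$ be fragments and $v\in F\cap N(A)$. Suppose that $\bar F\cap\bar A\ne\emptyset$, or that $G$ is finite, $|F|\le|\bar F|$ and $|A|\le|\bar A|$. Then $F$ contains a $v$-side, or one of $F,A$ is tiny. In the latter case $v\in N[Z_0]$.

*Proof.* Put
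$$Q=(F\cap N(A))\cup(N(F)\cap N(A))\cup(A\cap N(F)),$$
and define $Q'$ in the same way from $\bar F,\bar A$. Then $|Q|+|Q'|=2k$, $N(F\cap A)\subseteq Q$ and $N(\bar F\cap\bar A)\subseteq Q'$.

If $\bar F\cap\bar A\neq\emptyset$, then $|Q'|\ge k$. Otherwise $G$ is finite and
$$0\le|\bar F|+|\bar A|-|F|-|A|=|Q'|-|Q|-2|F\cap A|.$$
In either case $|Q|\le k$. So if $F\cap A\neq\emptyset$, its neighbourhood is $Q$ and it is a $v$-side.

Assume $F\cap A=\emptyset$. Put $f=|F\cap N(A)|$ and $a=|A\cap N(F)|$, so that $a+f\le k$. We have
$$N(F\cap\bar A)\subseteq (N(F)\setminus A)\cup(F\cap N(A)).$$
The set on the right has size $k-a+f$ and contains $v$. If $f\le a$, it follows that $F\cap\bar A$ is a $v$-side or is empty. When it is empty, $|F|=f\le k/2$. If $a<f$, the symmetric inclusion forces $A\cap\bar F=\emptyset$, so $|A|=a<k/2$. ∎

**Lemma 8.** A finite fragment $F$ with $|F|\le|\bar F|$ meets $Z_0$ or contains more than $k/2$ vertices of $N(Z_0)$.

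*Proof.* We may assume that $F$ is a minimal fragment and is not tiny. For $v\in F$ choose a $v$-side $A$ with $|A|\le|\bar A|$. If $G$ is infinite, then $\bar A$ is infinite and meets the cofinite set $\bar F$. So Lemma 7 applies in all cases. By minimality it gives $v\in N[Z_0]$. Hence $F\subseteq N[Z_0]$, and $|F|>k/2$. ∎

### Type (d)

**Lemma 9.** Let $C$ be an $x$-side and $A$ a $y$-side, with $y\in C$ and $x\in\bar A$. If $A\cap C$ and $\bar A\cap\bar C$ are nonempty, then they are a $y$-side and an $x$-side, respectively.

*Proof.* We claim that
$$d_y(A\cap C)+d_x(\bar A\cap\bar C)\le d_y(A)+d_x(C).$$
For the edges avoiding $x$ and $y$, this is submodularity in $G-\{x,y\}$. Any other edge counted on the left is counted once. It either joins $x$ to $A\cap C$ and is counted in $d_y(A)$, or joins $y$ to $\bar A\cap\bar C$ and is counted in $d_x(C)$. This proves the claim.

The terms on the left are at least $\lambda(G-y)$ and $\lambda(G-x)$, respectively, so both attain these values. ∎

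**Lemma 10.** If $C$ is a finite $x$-side, then $C+x$ contains a small vertex.

*Proof.* Take a counterexample with $|C|$ minimum. If $|C|\le k$, then $d_x(C)\ge|C|(k+1-|C|)\ge k$, which is false. So $|C|>k$, and some $y\in C$ has no neighbour in $\bar C$.

Choose a $y$-side $A$ with $x\in\bar A$. Since $y$ has a neighbour in $A$, we have $A\cap C\neq\emptyset$. If $\bar A\cap\bar C\ne\emptyset$, then $A\cap C$ is a smaller counterexample by Lemma 9. Otherwise $\bar A+y\subseteq(C+x)\setminus A$, so $\bar A$ is a smaller counterexample. ∎

Lemmas 6(3), 8 and 10 give the following in all three types:
$$\text{if $G$ is infinite, then every finite side meets }N[S_V].\tag{1}$$

## 3. Infinite sets and the proof of Theorem 3

**Lemma 11.** If $C_0\supseteq C_1\supseteq\cdots$ are connected sides with empty intersection, then some small end is contained in all of them.

*Proof.* Choose $x_i\in C_i$ and an $x_i$–$x_{i+1}$ path in $G[C_i]$. The union of these paths is connected, infinite and locally finite. It has only finitely many vertices outside each $C_i$. By König's lemma it contains a ray, whose end $\omega$ is contained in every $C_i$.

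Given $k+1$ rays of $\omega$, some $C_i$ misses all their initial vertices. Each of these rays then meets $N(C_i)$ and uses an edge of $\delta(C_i)$. So $\omega$ has vertex-degree at most $k$, and in type (c) it has edge-degree at most $k$.

In type (c), pass to a subsequence in which no edge of $\delta(C_i)$ has an endvertex in $C_{i+1}$. Take $k$ edge-disjoint paths from a vertex outside $C_i$ to a vertex in $C_{i+1}$. Each uses exactly one edge of $\delta(C_i)$ and one of $\delta(C_{i+1})$, and between these edges it stays in $C_i\setminus C_{i+1}$. Joining these segments over all $i$ gives $k$ edge-disjoint rays with tails in every $C_i$. They belong to $\omega$, because every finite set misses one of the connected sets $C_i$. ∎

**Proposition 12.** Every infinite set $X$ with $N(X)$ finite contains a small point. If $s_V$ is finite, then $X$ contains a small end.

*Proof.* Suppose $X$ has no small vertex. Only finitely many vertices of $X$ have a small neighbour, since $N(X)$ is finite and small vertices have finite degree. After removing them, we may assume that $X$ misses $N[S_V]$. By (1), every side inside $X$ is infinite.

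Repeated use of Lemma 5(4) gives distinct vertices $v_i$ and connected $v_i$-sides $C_i\subseteq X$ with $C_{i+1}+v_{i+1}\subseteq C_i$. Fix $b\in\bar C_0$. Then $b\in\bar C_i$ for all $i$. If a vertex $a$ lay in every $C_i$, Lemma 5(2) would put every $v_i$ in the finite set $\{a,b\}^*$. So $\bigcap C_i=\emptyset$, and Lemma 11 applies.

For the second assertion, apply the first to $X\setminus S_V$. ∎

**Proof of Theorem 3.** Choose one ray from each small end. Let $Z$ consist of $N[S_V]$ and the vertices of these rays, so that $|Z|\le s+\aleph_0$. By (1) and Proposition 12, every side meets $Z$. Lemma 5(3) gives $V=Z^*$. Hence $|G|\le s+\aleph_0$. ∎

## 4. Proof of Theorem 1

Let $G$ be of type (c). Call a tight set *bare* if it contains no small vertex.

**Lemma 13.** Suppose a bare tight set $C$ does not contain two disjoint tight sets. Then either $k=1$ and $G[C]$ is a ray, or $k=3$ and $G[C]$ is the square of a ray.

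*Proof.* By Lemma 6(2), the tight subsets of $C$ form a chain. By Lemma 6(3) it has no minimal member, and by Lemma 6(4) each vertex lies in only finitely many members. So the chain has the form $C=C_0\supsetneq C_1\supsetneq\cdots$, with empty intersection.

Put $L_i=C_i\setminus C_{i+1}$. By Lemma 6(3), $L_i$ spans no edge. All edges at $L_i$ therefore lie in $\delta(C_i)\cup\delta(C_{i+1})$, and the degrees in $L_i$ sum to at most $2k$. Each degree exceeds $k$, so $L_i$ is a single vertex $v_i$.

Since $d(C_i)=d(C_{i+1})$, exactly half the edges at $v_i$ go to $C_{i+1}$. There are at least $q=\lceil(k+1)/2\rceil$ of these. As $G$ is simple, the vertices $v_{i+2},v_{i+1},v_i$ send at least $q$, $q-1$ and $\max\{q-2,0\}$ edges to $C_{i+3}$, respectively. Hence
$$k=d(C_{i+3})\ \ge\ 2q-1+\max\{q-2,0\}\ \ge\ k+\max\{q-2,0\}.$$
It follows that $k=2q-1$ and $q\le2$, so $k\in\{1,3\}$.

If $k=3$, equality shows that $v_i$ has no neighbour in $C_{i+3}$. Its later neighbours are then exactly $v_{i+1}$ and $v_{i+2}$. If $k=1$, the only edge of $\delta(C_{i+2})$ is incident with $v_{i+1}$. So the only later neighbour of $v_i$ is $v_{i+1}$. ∎

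**Proof of Theorem 1(1).** Suppose $s_V<|G|$. Then $S_V^*\ne V$, so Lemma 5(3) gives a bare tight set $C_\varnothing$. By Lemma 13 we can choose bare tight sets $C_\sigma$ for all finite binary strings $\sigma$, such that $C_{\sigma0}$ and $C_{\sigma1}$ are disjoint subsets of $C_\sigma$.

Along each infinite binary sequence these sets have empty intersection, by Lemma 6(4). By Lemma 11 they contain a common small end. Different sequences give different ends, so $s_\Omega\ge2^{\aleph_0}$. If $G$ is uncountable, Theorem 3 and $s_V<|G|$ also give $s_\Omega\ge|G|$. ∎

**Proof of Theorem 1(2).** The listed exceptions have finitely many ends, and all but finitely many of their vertices have degree $k+1$. So they have $s<|G|$.

Conversely, suppose $s<|G|$. By Theorem 3, $G$ is countable and $s$ is finite. Every bare tight set is infinite, so it contains a small end. Hence there is a largest family of pairwise disjoint bare tight sets, and it is finite. By maximality, Lemma 13 applies to each member.

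Let $X$ be the set of vertices in no member. Then $d(X)$ is finite. If $X$ were infinite, Lemma 5(4) applied to $X\setminus S_V$ would enlarge the family. So $X$ is finite, and only finitely many edges fail to lie inside a member. In particular, $G$ is locally finite. Deleting $X$ and a suitable initial segment of each member gives the stated structure. ∎

**Proof of Theorem 1(3).** For each node $t$ of depth $n$ in the infinite rooted binary tree, take a set $A_t$ of $k+n$ vertices. For each tree edge $tt'$ and each $k$-set $K\subseteq A_t\cup A_{t'}$, add $k$ new vertices with neighbourhood $K$. The resulting graph is countable and locally finite.

Any two vertices of $A_t\cup A_{t'}$ have at least $k$ common neighbours. So a cut of fewer than $k$ edges cannot split $\bigcup A_t$. Nor can it separate a new vertex from this union. Thus the graph is $k$-edge-connected. Every edge has an endvertex of degree $k$, so the graph is of type (c).

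Deleting all $A_t$ of depth at most $n$ leaves one infinite component for each node of depth $n+1$. Any finite set misses these components when $n$ is large. So the ends correspond bijectively to the branches $t_0t_1\ldots$ of the tree.

Enumerate each $A_t$. Along a branch, link the $j$th vertex of $A_{t_n}$ to the $j$th vertex of $A_{t_{n+1}}$ through a new vertex with no other neighbour in $A_{t_{n+1}}$. This gives infinitely many disjoint rays in the corresponding end. ∎

## 5. Proof of Theorem 2

We may assume $\emptyset\ne X\ne V$. Put $m=d(X)$, and let $E_X$ be the finite set of edges with an endvertex in $X$. We replace $G-X$ by a graph of size $O_k(m)$, preserving type (c) and the degrees in $X$. This is in the spirit of mimicking networks [4].

**Step 1: a laminar cover.** A family is *laminar* if any two members are disjoint or nested. We construct a finite laminar family $\mathcal L$ of tight sets whose cuts cover $E_X$, with each cut meeting $E_X$. All members will avoid a fixed vertex $r$.

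Start with the empty family, and suppose $e\in E_X$ is not yet covered. Each current member contains both endvertices of $e$ or neither. Those of the first kind form a chain. Choose a tight set $B\not\ni r$ with $e\in\delta(B)$. By Lemma 6(3) we can choose it inside every member of the first kind.

Let $B'$ be the union of $B$ and all members of the second kind that meet $B$. By Lemma 6(1), $B'$ is tight, and $e\in\delta(B')$. By laminarity, $B'$ lies inside every member of the first kind, and contains every member of the second kind that it meets. Add $B'$ to the family and continue.

**Step 2: contraction.** The traces $C\cap N(X)$, for $C\in\mathcal L$, form a laminar family on at most $m$ vertices. So there are at most $2m$ traces, including the empty set. For each trace $Q$ choose a representative $C_Q\in\mathcal L$ with that trace.

For $C\in\mathcal L$ with trace $Q$, put
$$C'=(C\cap X)\cup(C_Q\setminus X),\qquad C''=(C_Q\cap X)\cup(C\setminus X).$$
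The cut $\delta(C')$ agrees with $\delta(C)$ on $E_X$, and with $\delta(C_Q)$ outside $E_X$. For $\delta(C'')$ the roles are reversed. Both cuts are nonempty and their sizes sum to $2k$. So $C'$ is tight.

Identify two vertices outside $X$ whenever they lie in the same representatives, and delete loops. The result is a finite $k$-edge-connected multigraph $H$. Its edges are those of $E_X$ and at most $2km$ others, each in some $\delta(C_Q)$.

All cuts $\delta(C')$ and $\delta(C_Q)$ survive the identification, so every edge of $H$ lies in a cut of size $k$. The degrees of the vertices of $H$ outside $X$ sum to at most $m+4km\le5km$.

**Step 3: removing parallel edges.** Replace each vertex of $H$ outside $X$, of degree $D\ge k$ say, by *ports* $p_1,\dots,p_D$. Each port receives one of its edges. For each $i<D$, choose $k$ of these ports including $p_i$ and $p_{i+1}$, and add $k$ *auxiliary* vertices adjacent to exactly these ports. The resulting graph $H'$ is finite and simple.

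A cut of fewer than $k$ edges cannot separate consecutive ports. It therefore cannot separate an auxiliary vertex from its ports either. Such a cut would be a cut of $H$, so $H'$ is $k$-edge-connected. Old edges still lie in cuts of size $k$, and every new edge has an endvertex of degree $k$. So $H'$ is of type (c).

The degrees in $X$ are unchanged, ports have degree greater than $k$, and there are at most $5k^2m$ auxiliary vertices. Therefore
$$\gamma_k|X|\le\gamma_k|H'|\le s_V(H')\le|X\cap S_V|+5k^2m.\qquad∎$$

## 6. Proof of Theorem 4

A *path-decomposition* is a sequence of vertex sets, called bags, that covers all vertices and edges and in which the bags containing any given vertex are consecutive. Path-width is the least possible maximum bag size, minus one. We use the following standard observation (compare [6]).

**Lemma 14.** Let $X_0\subseteq\dots\subseteq X_n=X$ be finite sets with $|X_0|\le M$ and $|X_{i+1}\setminus X_i|\le k$ for all $i<n$. Suppose that at most $M$ vertices of each $X_i$ have a neighbour in $X\setminus X_i$. Then $\operatorname{pw}(G[X])+1\le M+k$.

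*Proof.* Take $X_0$ as the first bag. For $i=0,\dots,n-1$, let the next bag consist of $X_{i+1}\setminus X_i$ and the vertices of $X_i$ with a neighbour in $X\setminus X_i$. ∎

From now on $s$ is finite. Fix a finite set $X$ with $S_V\subseteq X\subseteq V$. It suffices to bound $\operatorname{pw}(G[X])$.

### Type (b)

If $G$ is finite, call a fragment $F$ *light* if $|F|\le|\bar F|$. If $G$ is infinite, fix a small end $\rho$, which exists by Proposition 12, and call $F$ *light* if $\bar F$ contains $\rho$.

In both cases every vertex $v$ has a light $v$-side, fragments inside light fragments are light, and any two light fragments satisfy one of the two alternative hypotheses of Lemma 7. Put $\ell=\max\{s_\Omega-1,0\}$ and $M=k(2s_V+\ell)$.

**Claim.** If $U$ is the union of $Z_0$ and finitely many light fragments, then $|N(U)|\le M$.

*Proof.* If $|N(W)|\le k$ and a fragment $F$ meets $W$, then $|N(W\cap F)|\ge k$. Submodularity gives $|N(W\cup F)|\le k$.

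Consider the given light fragments together with the finitely many tiny ones. Take unions over the components of their intersection graph. This partitions $U$ into parts, each with at most $k$ neighbours.

Let $U'$ be the union of the parts meeting $Z_0$. Then $|N(U')|\le ks_V$. At most $\ell$ other parts are infinite, because an infinite light fragment contains a small end different from $\rho$.

Let $t$ be the number of remaining parts. By Lemma 8, each contains more than $k/2$ vertices of $N(Z_0)$, and these lie in $N(U')$. With $m=|N(U')\cap U|$ we obtain $kt\le2m$. Hence
$$|N(U)|\le(|N(U')|-m)+kt+k\ell\le|N(U')|+m+k\ell\le 2ks_V+k\ell.\qquad∎$$

Start with $U_0=Z_0$. While $X\not\subseteq N[U_i]$, choose a light fragment $F$ such that $N[F]$ meets $X\setminus N[U_i]$, with $|F\cap X|$ minimum. Put $U_{i+1}=U_i\cup F$.

Suppose there were a vertex $v\in (F\cap X)\setminus N[U_i]$. Then $v\notin N[Z_0]$. Lemma 7, applied to $F$ and a light $v$-side, gives a $v$-side inside $F\setminus\{v\}$. This contradicts the choice of $F$.

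So the sets $X_i=X\cap N[U_i]$ satisfy $\emptyset\neq X_{i+1}\setminus X_i\subseteq N(F)$. The process ends with $X_n=X$, and each step adds at most $k$ vertices. Also $|X_0|\le(k+1)s_V\le M$. A vertex of $X_i$ with a neighbour in $X\setminus X_i$ lies in $N(U_i)$. The claim and Lemma 14 give $\operatorname{pw}(G[X])+1\le M+k$, as required. ∎

### Type (d)

By Lemma 10 or Proposition 12 there is a small point $\rho$. Let $P$ be the set of the other $s-1$ small points, and put $Y=X\setminus S_V$.

Choose one $y$-side for each $y\in Y$. Let $\mathcal B$ be the finite Boolean algebra of subsets of $V$ generated by these sides and the singletons $\{y\}$, $y\in Y$. For $B\in\mathcal B$, let $\|B\|$ be the number of atoms of $\mathcal B$ inside $B$.

For $y\in Y$, choose a $y$-side $C_y\in\mathcal B$ not containing $\rho$, with $\|C_y\|$ minimum. Put $R_y=C_y+y$. Then $\bar C_y$ contains $\rho$. By Lemma 10 and Proposition 12, $C_y$ contains a point of $P$.

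**Claim A.** If $x,y\in Y$ and $y\in C_x$, then $R_x$ and $R_y$ are nested, or $C_y\subseteq\bar C_x$.

*Proof.* First suppose $x\in\bar C_y$. If $C_x\cap C_y=\emptyset$, then $C_y\subseteq\bar C_x$. Otherwise Lemma 9 applies, since $\bar C_x\cap\bar C_y$ contains $\rho$. It shows that $C_x\cap C_y$ is a $y$-side. Minimality gives $C_y\subseteq C_x$, so $R_y\subseteq R_x$.

Now suppose that $x\in C_y$ and that $R_x,R_y$ are not nested. Then $C_x\cap\bar C_y$ and $C_y\cap\bar C_x$ are nonempty. By Lemma 9 with $A=\bar C_y$, they are a $y$-side and an $x$-side. Neither contains $\rho$, so
$$\|C_y\|\le\|C_x\cap\bar C_y\|<\|C_x\|\le\|C_y\cap\bar C_x\|<\|C_y\|,$$
a contradiction. ∎

Enumerate $Y$ as $y_1,\dots,y_n$ with $\|R_{y_i}\|$ nondecreasing. For $0\le i\le n$, put
$$W_i=(P\cap V)\cup R_{y_1}\cup\dots\cup R_{y_i}.$$

**Claim B.** For $i<n$, we have $|X\cap(W_{i+1}\setminus W_i)|\le k$.

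*Proof.* Put $x=y_{i+1}$, and let $y\ne x$ belong to this set. Then $y\in Y\cap C_x$. Since $y\notin W_i$, the set $R_y$ is not a proper subset of $R_x$. By Claim A, either $\bar C_y\subseteq\bar C_x$ or $C_y\subseteq\bar C_x$.

The vertex $y$ has neighbours in both $C_y$ and $\bar C_y$, so it has one in $\bar C_x$. At most $d_x(C_x)\le k-1$ vertices of $C_x$ have such a neighbour. ∎

**Claim C.** At most $k(s-1)$ vertices of $W_i$ have a neighbour outside $W_i$.

*Proof.* Choose $I\subseteq\{y_1,\dots,y_i\}$ so that the sets $R_y$, $y\in I$, list the maximal sets among $R_{y_1},\dots,R_{y_i}$ without repetition. For $p\in P$, let $I_p$ consist of those $y\in I$ for which $C_y$ contains $p$. Put $W^p=\bigcup_{y\in I_p}R_y$, except that $W^p=\{p\}$ if $I_p$ is empty and $p$ is a vertex.

Then $W_i=\bigcup_{p\in P}W^p$. It suffices to show that at most $k$ vertices of each $W^p$ have a neighbour outside $W^p$.

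We may assume $I_p=\{z_1,\dots,z_t\}$ with $t\geq1$. The sets $C_{z_j}$ pairwise intersect, and no two of the $R_{z_j}$ are nested. By Claim A, no $z_j$ lies in any $C_{z_l}$. Put $D_j=C_{z_1}\cup\dots\cup C_{z_j}$ and $J_j=\{z_1,\dots,z_j\}$. For $z=z_{j+1}$ we have
$$d(D_j\cap C_z)+d_{J_{j+1}}(D_{j+1})\le d_{J_j}(D_j)+d_z(C_z).$$
For edges avoiding $J_{j+1}$, this is submodularity. Any other edge counted on the left is counted once and joins $D_j\cap C_z$ to $z$ or to $J_j$. It is then counted in $d_{J_j}(D_j)$ or in $d_z(C_z)$, respectively.

Now $d(D_j\cap C_z)\ge k$ and $d_z(C_z)\le k-1$. By induction, $d_{J_j}(D_j)\le k-j$. So a vertex of $W^p=D_t\cup J_t$ with a neighbour outside $W^p$ is one of the $t$ vertices of $J_t$, or one of at most $k-t$ vertices of $D_t$. ∎

The set $W_n$ contains all of $X$ except possibly $\rho$, and $|W_0|\le s-1$. Apply Lemma 14 to $X\cap W_0,\dots,X\cap W_n,X$ with $M=k(s-1)$. This gives $\operatorname{pw}(G[X])+1\le ks$. ∎

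## 7. Sharpness

**Theorem 1(1).** Let $\kappa$ be an infinite cardinal. Gluing $\kappa$ copies of $K_{k+1}$ at one vertex gives a graph of type (c) with $s_V=\kappa$ and no ends.

For $k\ge2$, take instead the connected graph whose blocks are copies of $K_{k+1}$, with every vertex in exactly two blocks. Glue $\kappa$ copies of it at one vertex. The result has type (c), order $\kappa$, no small vertices, and exactly $\max\{\kappa,2^{\aleph_0}\}$ ends. So both alternatives are needed, and neither bound can be raised.

**Theorem 2.** Let $H$ be finite of type (c), and let $a,b$ be two of its small vertices, which exist by [14]. Form an infinite chain of copies of $H$, identifying each $b$ with the next $a$. This graph has type (c). The first $n$ copies form a set $X_n$ with $d(X_n)=k$, and
$$\frac{|X_n\cap S_V|}{|X_n|}\longrightarrow\frac{s_V(H)-2}{|H|-1}\le\frac{s_V(H)}{|H|}.$$
So $\gamma_k$ cannot be increased even for infinite graphs, whatever the coefficient of $d(X)$.

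**Theorems 3 and 4.** Let $n\ge2$ be a cardinal. Partition a clique of size $kn$ into $n$ sets of size $k$. Make each set the first layer of its own infinite sequence of disjoint $k$-cliques. Join consecutive layers completely for type (b), and by a perfect matching for type (d).

The graph is $k$-connected. In the first version every layer is a $k$-separator. In the second, deleting any vertex leaves a cut of $k-1$ matching edges. So the graph has the required type. It has no small vertices and exactly $n$ small ends. For infinite $n$ it has $s=|G|$. For finite $n$, the central clique gives $\operatorname{pw}(G)+1\ge kn$, so equality holds in Theorem 4.

**The factor 2 in Theorem 4(1).** Let $k\ge6$, put $h=\lceil k/2\rceil+2<k$, and let $t$ be a positive multiple of $h$. Take vertices $w_1,\dots,w_{kt}$. For $1\le i\le t$, join a new vertex $p_i$ to $w_{k(i-1)+1},\dots,w_{ki}$.

Partition the $w$'s into intervals $F_j$ of length $h$, and make each a clique. Each $F_j$ has $n_j\in\{1,2\}$ neighbours among the $p_i$. Join $F_j$ completely to a new set $Q_j$ of $k-n_j$ vertices, and make $Q=\bigcup Q_j$ a clique.

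Every $w\in F_j$ has $k$ paths to $Q$ that are disjoint except at $w$. These are the edges to $Q_j$, and one path through each $p_i\in N(F_j)$ and a neighbouring interval. Each $p_i$ has $k$ neighbours among the $w$'s, so the graph is $k$-connected. Every vertex lies in one of the $k$-separators $N(p_i)$ or $N(F_j)$, so the graph is of type (b).

All vertices other than the $p_i$ have degree at least $h+k-2\ge 3k/2$. Hence $s_V=t$, and
$$\operatorname{pw}(G)+1\ge|Q|\ge\frac{k-2}{h}\,ks_V.$$
The factor $(k-2)/h$ tends to $2$ as $k\to\infty$.
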